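\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{rem}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\db{\mathbf{d}}
\newcommand\Met{\mathrm{Met}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\vol{\mathrm{vol}}
\newcommand\Mf{\widehat{\mathcal{M}}}

\title{Acyclic decomposition of arbitrary ribbon graphs and Fenchel--Nielsen coordinates on strata of the combinatorial moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barazer proved that a directed ribbon graph with numbered vertices can be cut in a canonical way into graphs with one vertex. We remove the hypothesis that the graph is directed, and we continue the decomposition until nothing more can be cut. Every ribbon graph, with numbered and rooted vertices of arbitrary degrees, has a unique \emph{acyclic} decomposition into irreducible graphs, which are planar and have either one vertex or two odd vertices. The condition that singles out this decomposition does not involve the twists. It therefore gives Fenchel--Nielsen coordinates and a Wolpert formula on every stratum of metric ribbon graphs. We deduce a positive formula for the volume of every stratum, valid for all boundary lengths, including those on the walls where the volumes jump.
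\end{abstract}

\tableofcontents

\section{Introduction:}

Metric ribbon graphs form a cell decomposition of the moduli space of curves, and Kontsevich's proof of the Witten conjecture \cite{Ko} rests on the volume of the top cells, which consist of trivalent graphs. Andersen, Borot, Charbonnier, Giacchetto, Lewa\'nski and Wheeler \cite{ABCGLW} showed that trivalent graphs behave like hyperbolic surfaces. They can be cut into pairs of pants, they have Fenchel--Nielsen coordinates with a Wolpert formula, and Mirzakhani's method \cite{Mi} computes their volumes. Other strata are harder to treat, because cutting along a curve may split a vertex. Barazer \cite{Ba1} introduced \emph{admissible} multi-curves, which split no vertex, and found a canonical one on each directed ribbon graph. In this paper we find a canonical and maximal one on every ribbon graph.

\paragraph{Strata and their volumes:}
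We call the boundary components of a ribbon graph its \emph{faces}, and we call a vertex \emph{even} or \emph{odd} according to its degree. A connected graph is \emph{dirigible} if its faces can be given signs so that each edge separates a positive face from a negative one. It is \emph{directed} once these signs are chosen. If the faces are numbered, the \emph{type} $\epsilon$ of the graph is this vector of signs up to a global sign, or the label ``non-dirigible''.

A stratum is given by a list $\db=(d_1,\dots,d_s)$ of positive vertex degrees, with the even ones written first, a number $n$ of faces, and a type $\epsilon$. The genus is determined by $2g-2+n=\sum_i(d_i/2-1)$. For $L\in\R_{>0}^n$, let $\Met(R,L)$ be the open polytope of metrics on $R$ with face lengths $L$. As in \cite{Ba1}, its Lebesgue measure is normalized by the integer vectors of its tangent space. The volume of the stratum is
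\[
V^\epsilon_\db(L)=\sum_R\frac{\vol\,\Met(R,L)}{\#\Aut(R)},
\]
where $R$ runs over the connected graphs of the stratum, with numbered vertices and faces. To forget the numbering of the vertices, divide by the number of permutations that preserve $\db$.

When all degrees are odd, the volume agrees with a polynomial outside finitely many hyperplanes, the \emph{walls}, and this polynomial can be computed by \cite{Ko,DFIZ}. Duryev, Goujard and Yakovlev \cite{DGY} found the jumps on the walls that are needed for Masur--Veech volumes of odd strata, and M\"oller and Prado \cite{MP} completed the case of two vertices. For directed strata, \cite{Ba1} reduces the volumes to those of graphs with one vertex, which were studied by Yakovlev \cite{Ya1}; the four-valent case is developed in \cite{Ba2}. For general degrees, the Laplace transforms of the volumes appear in the Kontsevich matrix model with arbitrary potential (see \cite{HLW}), but a Laplace transform does not record values on walls.

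\paragraph{Surgeries and acyclic decompositions:}
The main theorem of \cite{Ba1} (Theorems 2 and 3 there) says that a directed graph with numbered vertices has a unique admissible decomposition into graphs with one vertex whose gluing is acyclic and compatible with the numbering. It does not allow odd vertices, and its pieces may have any genus. An extension to an even vertex of a non-dirigible graph is stated without proof in \cite[Appendix B]{Ba1}.

We write $R_\Gamma$ for the graph obtained by cutting $R$ along an admissible multi-curve $\Gamma$. Each curve gives two faces of $R_\Gamma$, its two \emph{sides}. A connected graph is \emph{irreducible} if it has genus zero and has either one vertex, or exactly two vertices which are both odd. These are the connected graphs that carry no essential admissible curve \cite[\S5.2]{Ba1}.

A \emph{root} is a corner at a vertex. A root of an irreducible graph determines an order and signs on its faces (Definition \ref{def_order}). With one vertex the rule is the following. Turn once around the vertex, starting at the root, and call the faces alternately positive and negative. List each positive face at its first visit and each negative face at its last visit.

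\begin{thm}[Vertex surgery]\label{thm_surgery}
Let $R$ be a ribbon graph and $c$ a corner at a vertex $v$. Assume that $v$ is even or that all vertices of $R$ are odd. There is a unique primitive admissible multi-curve $\Gamma_c$, possibly empty, with the following properties.
\begin{enumerate}
\item The component $P$ of $R_{\Gamma_c}$ that contains $v$ is irreducible.
\item Every curve has at least one side in $P$.
\item When $P$ is rooted at $c$, the first side in $P$ of each curve is negative.
\end{enumerate}
\end{thm}

In particular, when all vertices are odd, a corner at $v$ selects a second vertex that is removed together with $v$.

Theorem \ref{thm_surgery} applies to some vertex of every graph, so it can be iterated. A \emph{framing} is a numbering of the vertices, with the even ones first, together with a corner at each vertex. Suppose that $R$ is framed and that all components of $R_\Gamma$ are irreducible. We root each component at the chosen corner of its smallest vertex, and we order the components by their smallest vertices. All faces of $R_\Gamma$ then have signs, and they are ordered first by component and then inside each component. Our main result is the following.

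\begin{thm}[Acyclic decomposition]\label{thm_decomp}
Every framed ribbon graph $R$ has a unique primitive admissible multi-curve $\Gamma$ such that:
\begin{enumerate}
\item all components of $R_\Gamma$ are irreducible;
\item the earlier of the two sides of each curve is negative.
\end{enumerate}
\end{thm}

The theorem of \cite{Ba1} and the statement of its appendix are recovered by forgetting some curves (Corollary \ref{cor_barazer}). The pieces in Theorem \ref{thm_decomp} cannot be cut further. Neither the corners nor the convention that even vertices come first can be dropped (Remark \ref{rem_sharp}).

\paragraph{Fenchel--Nielsen coordinates:}
That some decomposition into irreducible graphs exists was observed in \cite[\S5.2]{Ba1}. The point of Theorem \ref{thm_decomp} is that its conditions concern only the pieces and the pairing of their faces. If we reglue the pieces with other twists, the same curves form the acyclic decomposition of the new graph. Let $\Mf^\epsilon_\db(L)$ be the space of framed metric graphs of a stratum, with face lengths $L$. Framed graphs have no automorphisms, so its volume is $d_1\cdots d_s\,V^\epsilon_\db(L)$.

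\begin{thm}\label{thm_FN}
For every stratum and every $L$, the lengths and twists of the acyclic decomposition identify $\Mf^\epsilon_\db(L)$ with an open subset of full measure in a finite disjoint union
\[
\bigsqcup_\Pi\big\{(\ell,\tau)\ :\ \ell\in\Lambda_\Pi(L),\ \tau_\gamma\in\R/\ell_\gamma\Z\big\}
\]
of torus bundles over open polytopes. The measure is $d\sigma\prod_\gamma d\tau_\gamma$, where $d\sigma$ is the lattice measure on $\Lambda_\Pi(L)$ defined in Section \ref{sec_FN}. For suitable origins of the twists, the Kontsevich two-form is $\sum_\gamma d\ell_\gamma\wedge d\tau_\gamma$.
\end{thm}

\paragraph{Formula for the volumes:}
A rooted irreducible metric graph is determined by the list of the signed lengths of its faces, and we describe the lists that occur. This replaces the ribbon graphs by chord diagrams.

\begin{thm}\label{thm_volume}
For every stratum and every $L\in\R_{>0}^n$,
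\[
V^\epsilon_\db(L)=\sum_D\frac{1}{\prod_I d_{\min I}}\int_{\Lambda_D(L)}\prod_\gamma\ell_\gamma\ d\sigma .
\]
The sum is over the finitely many signed chord diagrams $D$ of type $\epsilon$ in Definition \ref{def_diagram}. The products are over the blocks $I$ and the chords $\gamma$ of $D$, and $\Lambda_D(L)$ is an explicit finite union of polytopes.
\end{thm}

All terms are non-negative, and the formula uses neither intersection numbers nor volumes of graphs with one vertex as input. It holds on every wall and on every intersection of walls. It extends the graphical expansion of \cite[\S7]{Ba1} to all strata.

\paragraph{Plan of the paper:}
\begin{enumerate}
\item Section \ref{sec_background} describes ribbon graphs and admissible curves by means of foliations.
\item Section \ref{sec_moves} introduces two moves on rooted graphs and uses them to order the faces of an irreducible graph.
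\item Section \ref{sec_decomp} proves Theorems \ref{thm_surgery} and \ref{thm_decomp}, by showing that the moves commute with the surgery.
\item Section \ref{sec_FN} studies gluings and proves Theorem \ref{thm_FN}.
\item Section \ref{sec_volumes} proves Theorem \ref{thm_volume} and gives examples.
\end{enumerate}

\section{Topological background and notations:}\label{sec_background}

The point of view of this section comes from \cite{ABCGLW,Ba1}. Our ribbon graphs lie on oriented surfaces, may have vertices of degree one or two, and may be disconnected.

\paragraph{Ribbon graphs and foliations:}
Let $R$ be a ribbon graph with a metric $(m_e)$. Take a rectangle $[0,m_e]\times[-1,1]$ for each edge, the edge being $[0,m_e]\times\{0\}$. Glue the halves of the vertical sides in pairs, one pair for each corner. We obtain a surface $M_R$ whose boundary circles are the faces. It is foliated by vertical segments, with transverse measure $|dx|$. Each corner $c$ gives a leaf $\alpha_c$ from its vertex to the boundary, called its \emph{separatrix}. Faces always carry the boundary orientation.

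More generally, consider a compact oriented surface with a measured foliation transverse to the boundary, and with a finite set of interior points, the vertices, that contains the singularities. Leaves stop at the vertices. Such surfaces are taken up to homeomorphisms preserving all this structure. We call the surface \emph{proper} if every leaf is an arc going from the boundary either to the boundary or to a vertex.

A component of a proper surface that has no vertex is an annulus foliated by arcs, and we call it a \emph{ring}. The other components are divided into rectangles by their separatrices. Thus proper surfaces without rings are the same as metric ribbon graphs. A direction on the graph is the same as a coherent orientation of the leaves, from the negative faces to the positive ones.

\paragraph{Admissible curves:}
An \emph{admissible multi-curve} is a finite union $\Gamma$ of disjoint simple closed curves in the interior of $M_R$ that avoid the vertices and are transverse to the leaves. Such a curve passes from one edge to the next across a single corner, which is the combinatorial definition of \cite[\S5.2]{Ba1}. We identify multi-curves that differ by an isotopy preserving each leaf. These notions do not depend on the metric.

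\begin{lem}\label{lem_z}
An admissible multi-curve is determined by the numbers $z_c=\#(\Gamma\cap\alpha_c)$.
\end{lem}

\begin{proof}
In the rectangle of $e$, the multi-curve is a union of disjoint graphs of functions on $[0,m_e]$, which we number from bottom to top. The $z_c$ determine how many there are, on which separatrices they end, and how they continue in the next rectangles. Given two multi-curves with the same $z_c$, interpolate linearly between the functions with the same number.
\end{proof}

Cutting $M_R$ along $\Gamma$ gives a proper surface. We call $\Gamma$ \emph{primitive} if this surface has no ring. By the Euler--Poincar\'e formula, this means that the curves are essential and pairwise non-isotopic, the vertices of degree one or two being treated as marked points. The cut surface then defines the ribbon graph $R_\Gamma$, which has the same vertices and corners as $R$. A face of $R_\Gamma$ is either a side of a curve or a face of $R$. In the second case we call it \emph{free}. Notice that
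\begin{equation}\label{eq_free}
z_c=0\quad\Longleftrightarrow\quad c\text{ lies in a free face of }R_\Gamma .
\end{equation}

\section{Rooted ribbon graphs:}\label{sec_moves}

\subsection{Two moves}

Let $R$ be rooted at a corner $c_0$ of a vertex of degree $d$. The face of $c_0$ is the \emph{root face}, and we read it starting from the end of $\alpha_{c_0}$. We number the corners of the vertex $c_0,\dots,c_{d-1}$ in cyclic order, so that the root face starts along the half-edge between $c_0$ and $c_1$.

\paragraph{Splitting:}
Assume $d\ge3$. We detach from the vertex the two half-edges that bound $c_1$, and join them to each other. On the surface, we cut $M_R$ along the arc $\alpha_{c_0}\cup\alpha_{c_2}$ and fold each of the two copies of this arc at the vertex. One copy becomes the separatrix of the new root, at a vertex of degree $d-2$. The other becomes a segment $\rho$ from an unmarked regular point $p$ to a boundary point $q$. The leaf through $p$ is $\rho\cup\alpha_{c_1}$.

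The new surface $M'$ is proper, and only the component of $p$ can be a ring. We write $R'$ for the rooted graph defined by $M'$, after discarding the ring if there is one. There are two cases.
\begin{itemize}
\item The splitting is \emph{merging} if $c_2$ is not in the root face. The new root face consists of the face of $c_2$ followed by the old root face, and $q$ is the point between them.
\item The splitting is \emph{dividing} if $c_2$ is in the root face. The part of this face from $c_0$ to $c_2$ closes up into a new boundary circle $\beta$, which contains $q$. The remaining part is the new root face.
\end{itemize}
The other faces are unchanged. A splitting is undone by slitting along the root separatrix and along $\rho$, and regluing crosswise. This can be done for any boundary point $q$ that is not the end of a separatrix, and the result depends only on $q$.

\paragraph{Retraction:}
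Assume that $d=1$, and that the edge $e$ at the root ends at a vertex $u$ of degree at least two. We remove the rectangle of $e$ and fold at $u$ the arc along which it was attached. This gives a graph $R'$ rooted at $u$, whose degree has dropped by one. The root face loses an initial and a final segment of length $m_e$, and the other faces are unchanged. For each positive length $m_e$ there is exactly one way to undo a retraction.

Both moves decrease the number of edges by one.

\subsection{The faces of an irreducible graph}

The \emph{loop} is the graph with a single vertex, of degree two. The \emph{segment} is the graph with one edge and two vertices.

\begin{lem}\label{lem_irr}
Let $P$ be a rooted irreducible graph other than the loop and the segment. Then one of the two moves applies, and $P'$ is irreducible. If the move is a dividing splitting, it produces a ring, bounded by $\beta$ and by the face of $c_1$.

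Conversely, undoing a merging splitting in an irreducible graph, a dividing splitting between an irreducible graph and a ring, or a retraction in an irreducible graph with one vertex, gives an irreducible graph.
\end{lem}

\begin{proof}
An irreducible graph with an even vertex has no other vertex. Hence $d\neq2$, and a move applies. A retraction preserves the topology of the surface and replaces two odd vertices by one even vertex. A splitting preserves the parities of the degrees, and topologically it cuts the surface along an arc.

If the arc joins two different faces, cutting along it changes neither connectedness nor genus. If its two ends are on the same face of a planar surface, it leaves two planar components, one containing the root and the other containing $p$. The second has no vertex, since otherwise it would have a single vertex, of odd degree. It is therefore a ring, and its boundary circles contain the two ends of $\rho\cup\alpha_{c_1}$.

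The converse follows from the same topological description, since a boundary connected sum of two planar surfaces is planar.
\end{proof}

\begin{Def}\label{def_order}
The order and the signs of the faces of a rooted irreducible graph $P$ are defined recursively. The root face is first and is positive.
\begin{itemize}
\item The segment has no other face. The other face of the loop is negative.
\item If the move is a merging splitting, the face of $c_2$ is second and is positive.
\item If the move is a dividing splitting, the face of $c_1$ is second and is negative.
\item For any move, the faces not yet listed are the non-root faces of $P'$. They come next, with the order and the signs that they have in $P'$.
\end{itemize}
\end{Def}

\begin{rem}\label{rem_signs}
If $P$ has one vertex, its dual graph is a tree, so $P$ has a unique direction in which the root face is positive. The face of $c_i$ has sign $(-1)^i$ for this direction. A splitting lowers the indices of $c_3,c_4,\dots$ by two. By induction, these are the signs of Definition \ref{def_order}, and the order is the one described in the introduction.
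\end{rem}

\section{Acyclic decomposition:}\label{sec_decomp}

\paragraph{Proof of Theorem \ref{thm_surgery}:}
We write $c_0=c$, and we call a primitive admissible multi-curve with properties 1--3 a \emph{surgery}, with \emph{piece} $P$. By property 3, the root face of $P$ is free. If the second face of $P$ is positive, then it is free too, since the only earlier face is not a side.

We use induction on the number of edges. The hypothesis of the theorem passes from $R$ to $R'$. Indeed, a splitting preserves parities, and a retraction only occurs when all vertices are odd, in which case the new root vertex is even. We distinguish three cases according to the degree $d$ of $v$.

\medskip\noindent\emph{Case $d=2$.}
The piece of a surgery is a loop whose root face is free. So there is at most one curve, and its other side lies in another component of $R_\Gamma$, which has a vertex. If the component of $v$ in $R$ is a loop, the empty multi-curve is therefore the only surgery.

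Otherwise a surgery is the same as one admissible curve bounding a collar of the root face that contains $\alpha_{c_0}$ and no vertex except $v$. A thin neighborhood of the union of the root face and $\alpha_{c_0}$, chosen with transverse boundary, is such a collar. If we forget the vertex $v$, any such curve meets each leaf once for each end that the leaf has on the root face. Together with $z_{c_0}=0$, this determines all the $z_c$, and Lemma \ref{lem_z} gives uniqueness.

\medskip\noindent\emph{Case $d=1$.}
Let $e$ be the edge of $R$ at $v$, and let $u$ be its other end, which is odd. Suppose that $\Gamma$ is a surgery. The rectangle of $P$ at $v$ has both horizontal sides on the root face, which is free. It is therefore a whole rectangle of $M_R$, namely that of $e$, and $\Gamma$ is disjoint from this closed rectangle.

If $u$ has degree one, the component of $v$ is a segment, and the empty multi-curve is the only surgery. Otherwise retraction commutes with cutting along $\Gamma$. By Lemma \ref{lem_irr} and Definition \ref{def_order}, $\Gamma$ is a surgery of $R'$ with piece $P'$. The numbers $z_c$ vanish at the corners adjacent to $e$, and the others can be read in $R'$. Uniqueness follows by induction.

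Conversely, the surgery of $R'$ avoids the root separatrix by \eqref{eq_free}, and its piece has one vertex. Inserting the rectangle of $e$ along this separatrix gives a surgery of $R$.

\medskip\noindent\emph{Case $d\ge3$, uniqueness.}
Let $M'$ be the split surface and $\Gamma'$ the surgery of $R'$. Suppose that $\Gamma$ is a surgery of $R$. In $P$, the corner $c_2$ lies either in the root face or in the second face, which is then positive. So $c_0$ and $c_2$ lie in free faces. This has two consequences. The splitting is merging for $P$ if and only if it is merging for $R$. Also, by \eqref{eq_free}, $\Gamma$ is disjoint from $\alpha_{c_0}\cup\alpha_{c_2}$. We can therefore view $\Gamma$ in $M'$, where it avoids $\rho$, and splitting commutes with cutting along $\Gamma$.

If the splitting is merging, Lemma \ref{lem_irr} and Definition \ref{def_order} show that $\Gamma$ is a surgery of $R'$ with piece $P'$. Hence $\Gamma=\Gamma'$ in $M'$.

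If it is dividing, Lemma \ref{lem_irr} shows that $M'$ cut along $\Gamma$ has exactly one ring $A$, bounded by $\beta$ and by the second face $f$ of $P$. There are two possibilities.
\begin{itemize}
\item The face $f$ is free. Then $A$ is a component of $M'$, and again $\Gamma=\Gamma'$.
\item The face $f$ is a side of a curve $\gamma$. The other side of $\gamma$ lies in a component with a vertex, so $M'$ has no ring and $A$ is a collar of $\beta$. Gluing a ring to a face does not change a ribbon graph. Thus $\Gamma\setminus\gamma$ is a surgery of $R'$ with piece $P'$, and $\Gamma\setminus\gamma=\Gamma'$.
\end{itemize}
We have shown that, in $M'$,
\begin{equation}\label{eq_step}
\Gamma=\begin{cases}\Gamma'\cup(\text{a curve parallel to }\beta)&\text{if the splitting is dividing and $M'$ has no ring},\\ \Gamma'&\text{otherwise.}\end{cases}
\end{equation}
This determines the number of points of $\Gamma$ on each leaf of $M'$. Now $z_{c_0}=z_{c_2}=0$, the number $z_{c_1}$ is read on the leaf $\rho\cup\alpha_{c_1}$, and all other separatrices of $R$ are leaves of $M'$. Lemma \ref{lem_z} gives uniqueness.

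\medskip\noindent\emph{Case $d\ge3$, existence.}
The surgery $\Gamma'$ avoids the root separatrix of $R'$. Since $\rho$ is a proper initial segment of a regular leaf, we can push $\Gamma'$ along the leaves so that it avoids $\rho$ too. Define $\Gamma$ by \eqref{eq_step}. In the first case of \eqref{eq_step}, choose the new curve $\gamma$ to be the transverse boundary of a thin neighborhood of $\beta\cup\rho$. Then $\Gamma$ avoids the two slits used to undo the splitting, so it is an admissible multi-curve of $R$.

Let $P'$ be the piece of $\Gamma'$. If the splitting is merging, then $\rho$ ends on the root face, so it lies in $M_{P'}$. If it is dividing, then $\rho$ lies in the unique ring of $M'$ cut along $\Gamma$. In both cases Lemma \ref{lem_irr} shows that undoing the splitting turns $P'$ into an irreducible component $P$, and no ring remains.

The sides in $P'$ of the curves of $\Gamma'$ are non-root faces, so they keep their order and signs in $P$. If $\gamma$ is present, one of its sides is the second face of $P$, which is negative, and its other side is not the root face. Hence $\Gamma$ is a surgery of $R$. \qed

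\paragraph{Proof of Theorem \ref{thm_decomp}:}
We use induction on the number of vertices, starting from the empty graph. Let $c$ be the chosen corner at the first vertex. As even vertices come first, Theorem \ref{thm_surgery} applies to $c$.

Given a primitive admissible multi-curve $\Gamma$, let $P$ be the component of $R_\Gamma$ that contains $c$, and let $\Gamma_1$ consist of the curves with a side in $P$. The faces of $P$ precede all other faces. So $\Gamma$ satisfies the conditions of the theorem if and only if $\Gamma_1$ is the surgery $\Gamma_c$ and $\Gamma\setminus\Gamma_1$ satisfies them on $R_{\Gamma_1}\setminus P$, with the induced framing. This last graph has fewer vertices, which gives existence and uniqueness. \qed

\paragraph{Relation with the directed case:}

\begin{cor}\label{cor_barazer}
Let $v$ be an even vertex of a ribbon graph $R$, and give alternating signs to its corners. There is a unique primitive admissible multi-curve $\Delta$ with the following properties: the component $Q$ of $v$ in $R_\Delta$ has no other vertex and is directed by these signs, every curve has a side in $Q$, and all sides in $Q$ are negative.
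\end{cor}

\begin{proof}
Since a direction is an orientation of the leaves, a curve in a directed graph has one side of each sign, and gluing a positive face to a negative one preserves a direction. Let $c$ be a positive corner at $v$. Remove from $\Gamma_c$ the curves that have a positive side in $P$. By property 3, their other side is a negative face of $P$. With Remark \ref{rem_signs}, this shows that the remaining curves have the required properties.

Conversely, let $\Delta$ have these properties, and let $\Gamma'$ be the surgery of $Q$ at $c$. The graph $Q_{\Gamma'}$ has one vertex, so it is connected, and $\Delta\cup\Gamma'$ is a surgery of $R$. It is therefore $\Gamma_c$, and $\Gamma'$ consists of the curves with a positive side in $P$.
\end{proof}

For directed $R$ this is \cite[Theorem 2]{Ba1}, from which \cite[Theorem 3]{Ba1} follows by iteration. For general $R$, the two choices of signs give the multi-curves announced in \cite[Appendix B]{Ba1}.

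\begin{rem}[The framing is needed]\label{rem_sharp}
Consider the torus made of two equilateral triangles. Its graph has one vertex and two faces, all fixed by a rotation of order three. A decomposition into planar pieces contains a curve that is non-zero in the homology of the closed torus, and disjoint such curves have the same class up to sign. The rotation preserves no non-zero class up to sign. So no decomposition into irreducible graphs is determined by a numbering of the vertices and faces alone.

Consider next the path with vertex degrees $1,2,1$, rooted at one end. An irreducible piece containing the root is a segment. Its only face is positive, so it would be free and the piece would be the whole graph, which is absurd. Hence the even vertices must be removed first.
\end{rem}

\section{Fenchel--Nielsen coordinates on the strata:}\label{sec_FN}

\subsection{Patterns and gluings}

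\begin{Def}
A \emph{pattern} $\Pi$ is a framed ribbon graph $Q$ with degrees $\db$ and irreducible components, in which $n$ faces are numbered and the others are paired. We require that the earlier face of each pair is negative, and that the pairs connect all components. We denote the set of pairs by $\Gamma$.
\end{Def}

There are finitely many patterns, and they have no automorphisms. Let $\Lambda_\Pi(L)$ be the open polytope of metrics on $Q$ for which the numbered faces have lengths $L$ and the two faces of each pair $\gamma$ have the same length $\ell_\gamma$. We normalize its Lebesgue measure $d\sigma$ by the tangent vectors that are integral on all edges.

The dual graph of an irreducible graph is a tree, or has a single cycle, of odd length. In both cases its unsigned incidence matrix has independent columns, so the edge lengths are linear functions of the face lengths. A point of $\Lambda_\Pi(L)$ is therefore determined by $\ell=(\ell_\gamma)$.

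For each pattern we fix a corner in each face. The end of its separatrix is the origin of an arclength coordinate $t$ on the face. A gluing of the pair $\gamma$ is a map $t\mapsto\tau_\gamma-t$, with $\tau_\gamma\in\R/\ell_\gamma\Z$. Gluing all pairs gives a connected foliated surface $M(\ell,\tau)$ with $n$ boundary circles.

The leaves of this surface can be coherently oriented if and only if the following condition holds:
\begin{itemize}
\item[$(*)$] each component of $Q$ has one vertex, and after reversing all signs in some components, the two faces of each pair have opposite signs.
\end{itemize}
We define the type of $\Pi$ by the resulting signs of the numbered faces if $(*)$ holds, and as non-dirigible otherwise. Every ribbon graph glued from $\Pi$ has the type of $\Pi$.

The next lemma is a version of the gluing result of \cite{ABCGLW}. We include the proof, which uses the classical recurrence argument for measured foliations \cite{FLP}.

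\begin{lem}\label{lem_gluing}
For every $\ell\in\Lambda_\Pi(L)$, the surface $M(\ell,\tau)$ is proper for almost every $\tau$.
\end{lem}

\begin{proof}
Let $G\subset\R$ be the countable group generated by the edge lengths of $Q$. The ends of the separatrices of $Q$ have coordinates in $G$. Modulo $G$, crossing a rectangle acts on the coordinate by $t\mapsto-t$, and crossing $\gamma$ in either direction acts by $t\mapsto\tau_\gamma-t$. A leaf joining two vertices, possibly equal, crosses curves $\gamma_1,\dots,\gamma_r$ with $r\ge1$. It therefore forces $\tau_{\gamma_1}+\dots+\tau_{\gamma_r}\in G$. For almost every $\tau$ there is no such leaf, and we assume this from now on.

Only finitely many boundary points of $M(\ell,\tau)$ lie on leaves issued from vertices. Let $J$ be a complementary open interval. The leaves starting from $J$ meet no vertex, so they cross the rectangles of $Q$ in parallel. Two of these crossings cannot overlap in the same direction: going backwards, an interior point would otherwise be identified with a point of $J$. As the total width of the rectangles is finite, the leaves return to the boundary and sweep out a strip.

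Each vertical side of this strip consists of two adjacent separatrices of one vertex, because no leaf joins two vertices. So if one separatrix of a vertex reaches the boundary, its neighbors do too, and hence all of them do. The union of the closed strips is then open and closed, so it is the whole surface.
\end{proof}

\subsection{Proof of Theorem \ref{thm_FN}}

\paragraph{The bijection:}
Cutting a framed graph along its acyclic decomposition gives a pattern $\Pi$ and a point $(\ell,\tau)$, from which the graph is recovered by gluing. Conversely, suppose that $M(\ell,\tau)$ is proper. It defines a framed graph on which the glued curves satisfy both conditions of Theorem \ref{thm_decomp}. By uniqueness they form its acyclic decomposition, so cutting gives back $(\Pi,\ell,\tau)$. Thus $\Mf^\epsilon_\db(L)$ is in bijection with the proper gluings of the patterns of type $\epsilon$. These have full measure by Lemma \ref{lem_gluing}.

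\paragraph{The measure:}
We let $L$ vary for a moment. Let $T_\Pi$ be the space of real weights on the edges of $Q$ for which paired faces have equal lengths. Fix a framed graph $R$. Its acyclic decomposition does not depend on the metric. Each edge length of $Q$, and each twist lifted to $(0,\ell_\gamma)$, is a fixed sum of edge lengths of $R$. Cutting is therefore given by a linear map with integer coefficients
\[
\Phi:\R^{E(R)}\longrightarrow T_\Pi\times\R^\Gamma .
\]
In a proper gluing, each separatrix reaches the boundary after crossing the interiors of finitely many rectangles of $Q$. This sequence of rectangles is unchanged by a small perturbation. So proper gluings form an open set, the glued graph is locally constant, and the ends of its separatrices have coordinates that are integer linear forms in the edge lengths of $Q$ and the twists. Its edge lengths are the distances between consecutive ends. Hence gluing is also locally given by a linear map with integer coefficients.

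These two maps are inverse to each other on open sets. It follows that $\Phi$ is an isomorphism which identifies the lattices of integer points. It commutes with the lengths of the numbered faces, so it also identifies the lattices tangent to the level sets. This gives the measure $d\sigma\prod_\gamma d\tau_\gamma$ for every $L$.

\paragraph{The two-form:}
For a sequence of lengths $X=(x_1,\dots,x_r)$, put $|X|=\sum_ix_i$ and $\omega(X)=\sum_{i<j}dx_i\wedge dx_j$. If $\overline X$ is the reversed sequence, then
\[
\omega(\overline X)=-\omega(X),\qquad\omega(XY)=\omega(X)+\omega(Y)+d|X|\wedge d|Y| .
\]
The Kontsevich form on $\Met(R,L)$ is $\Omega=\frac12\sum_f\omega(X_f)$, where $X_f$ lists the edge lengths along the face $f$ of $R$. The starting points do not matter, since the $|X_f|$ are constant.

Let $\Theta$ be the sum of the forms $\omega(X_f)$ over the faces of $Q$, each read from its origin. Now subdivide these faces by all the separatrices of $R$. This does not change $\Theta$, because the two sides of an edge of $Q$ are subdivided into sequences that are reverses of each other. After subdivision, the free faces contribute $2\Omega$. The two sides of a curve $\gamma$ read $XY$ and $\overline X\,\overline Y$, with $|X|=\tau_\gamma$ and $|Y|=\ell_\gamma-\tau_\gamma$, so they contribute $2\,d\tau_\gamma\wedge d\ell_\gamma$. Therefore
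\[
\Omega=\sum_\gamma d\ell_\gamma\wedge d\tau_\gamma+\tfrac12\Theta .
\]
The edge lengths of $Q$ are linear in $(\ell,L)$. At fixed $L$ we can thus write $\frac12\Theta=\sum_\gamma d\ell_\gamma\wedge d\theta_\gamma$, where the $\theta_\gamma$ are linear forms in $\ell$ that depend only on $\Pi$. Replacing $\tau_\gamma$ by $\tau_\gamma+\theta_\gamma(\ell)$ preserves the measure and gives the Wolpert formula. \qed

\section{Volumes of the strata:}\label{sec_volumes}

\subsection{Irreducible graphs and words}

\paragraph{The word of a graph:}
Let $P$ be a rooted irreducible metric graph, and let $a_0,\dots,a_k$ be the lengths of its faces, with the order and the signs of Definition \ref{def_order}. If $P$ has one vertex, its degree is $2k$, and the \emph{word} of $P$ is
\begin{equation}\label{eq_word1}
w=(a_0,\dots,a_k).
\end{equation}
If $P$ has two vertices, let $2j+1$ be the degree of the root vertex. The other degree is $2(k-j)+1$, and the word of $P$ is
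\begin{equation}\label{eq_word2}
w=(a_0,\dots,a_j,-b,a_{j+1},\dots,a_k,-b),\qquad b=\tfrac12(a_0+\dots+a_k).
\end{equation}
In both cases we write $w=(w_0,\dots,w_N)$, and we view $w$ as a walk with heights $T_i=w_0+\dots+w_i$.

A splitting replaces $w$ by $w'=(w_0+w_1,w_2,\dots,w_N)$, and it is merging exactly when $w_1>0$. In particular it preserves $\sum_ia_i$, which is zero for the loop. It follows that $b$ is the length of the edge that is eventually retracted, or of the final segment. A retraction replaces $w$ by $w'=(w_0-2b,w_2,\dots,w_{N-1})$.

\begin{Def}\label{def_allowed}
A word of the form \eqref{eq_word1} or \eqref{eq_word2}, with non-zero entries, is \emph{allowed} if it satisfies the following conditions.
\begin{enumerate}
\item[(W1)] $T_N=0$, and $T_i>0$ for $i<N$. In case \eqref{eq_word2}, also $T_i>b$ for $j+1\le i<N-1$.
\end{enumerate}
For each $i\ge1$ with $w_i>0$, let $\lambda(i)$ be the first index $r>i$ with $T_r\le T_{i-1}$, and put $\delta(i)=T_{\lambda(i)-1}-T_{i-1}$.
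\begin{enumerate}
\item[(W2)] $T_{\lambda(i)}<T_{i-1}$ for every such $i$.
\item[(W3)] In case \eqref{eq_word2}, there are no $i,i'$ with $\lambda(i)=j+1$, $\lambda(i')=N$ and $\delta(i)+\delta(i')=b$.
\end{enumerate}
\end{Def}

Conditions (W2) and (W3) only remove parts of finitely many hyperplanes, but they are needed to obtain the correct values on the walls.

\begin{prop}\label{prop_words}
For fixed degrees, taking the word is a bijection from rooted irreducible metric graphs to allowed words. On each cell, the entries of the word and the edge lengths are integer linear functions of each other.
\end{prop}

With one vertex, this is by duality a coding of weighted plane trees by permutations of their weights. Such a coding is given by Lu and Song \cite{LS}, and a prefix--postfix reading of metric plane trees appears in Yakovlev's thesis \cite{Ya2}. We give a proof that covers both cases.

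\begin{proof}
We rebuild $P$ from a loop or a segment by undoing the moves. The initial graph has one rectangle. Undoing a dividing splitting adds a rectangle, namely a ring slit along a leaf. Undoing a retraction also adds a rectangle. Undoing a merging splitting subdivides a rectangle along the leaf through $q$. We call the rectangles before any subdivision \emph{bands}.

There is one band for each negative $a_i$, and in case \eqref{eq_word2} there is one more, of width $b$. When a band is created, one of its horizontal sides lies in the root face, or both do for the band of width $b$. So each negative entry $w_r$ corresponds to a side $J_r$ of a band. We parametrize $J_r$ by $[0,|w_r|]$, following the boundary orientation. In case \eqref{eq_word2}, the point $x$ of $J_{j+1}$ is opposite to the point $b-x$ of $J_N$.

We prove the bijection by induction on the number of edges, together with two assertions.
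\begin{enumerate}
\item[(a)] Let $0\le h<T_0$, and let $r$ be the first index with $T_r\le h$. The point of the root face at distance $T_0-h$ from the root is the point $T_{r-1}-h$ of $J_r$.
\item[(b)] The bands are subdivided exactly along the leaves through the points $\delta(i)$ of the sides $J_{\lambda(i)}$.
\end{enumerate}
Everything is clear for the loop, with word $(a,-a)$, and for the segment, with word $(2b,-b,-b)$. For the inductive step there are three cases.

\smallskip\noindent\emph{The root has degree one.}
The heights of $w'$ are $T_1-b,\dots,T_{N-1}-b$. So $w$ is allowed if and only if $b>0$ and $w'$ is allowed. There is then one way to undo the retraction. It puts $J_1$ before the root face of $P'$ and $J_N$ after it, which preserves (a) and (b).

\smallskip\noindent\emph{The root has degree at least three and $w_1<0$.}
Here $w$ is allowed if and only if $w'$ is. There is one way to undo a dividing splitting with a ring of length $|w_1|$. It puts $J_1$ before the root face of $P'$, which preserves (a) and (b).

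\smallskip\noindent\emph{The root has degree at least three and $w_1>0$.}
We must undo a merging splitting at the point $q$ of the root face of $P'$ at distance $w_1$ from the root. This is possible, in exactly one way, if and only if $w_0>0$ and $q$ is not the end of a separatrix. By (a) for $P'$ with $h=T_0$, the point $q$ is the point $\delta(1)$ of $J_{\lambda(1)}$. By (b), it is the end of a separatrix in exactly the following situations.
\begin{itemize}
\item It is the last point of $J_{\lambda(1)}$. This is the failure of (W2) for $i=1$.
\item It is opposite to the point $\delta(i)$ of $J_{\lambda(i)}$ for some $i\ge2$. This is the failure of (W3) for the indices $1$ and $i$.
\item It is the point $\delta(i)$ of $J_{\lambda(i)}$ for some $i\ge2$. This cannot happen, since it gives $T_{i-1}=T_0$, and hence $\lambda(1)\le i-1<\lambda(i)$.
\end{itemize}
So $P$ exists if and only if $w$ is allowed. Its root face is that of $P'$ without an initial segment of length $w_1$, and the leaf through $q$ is the only new subdivision. This preserves (a) and (b), and completes the induction.

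Finally, the face lengths and $b$ are sums of edge lengths. Conversely, by (b), the edge lengths are differences of numbers among $0$, $|w_r|$, $\delta(i)$ and $b-\delta(i)$. The indices $\lambda(i)$ and the order of the subdivision points are locally constant on allowed words, so they are constant on each cell.
\end{proof}

\subsection{Graphical expansion}

\begin{Def}\label{def_diagram}
A \emph{signed chord diagram} $D$ for $(\db,n)$ consists of the following data.
\begin{enumerate}
\item A partition of the vertices $1,\dots,s$ into \emph{blocks} $I$, each being one even vertex or two odd vertices. A block $\{i\}$ has $d_i/2+1$ ordered \emph{slots}, and a block $\{i,i'\}$ has $(d_i+d_{i'})/2$. All slots are placed in a row, the blocks being ordered by their smallest elements.
\item A sign on each slot, a numbering of $n$ of the slots, and a pairing of the other slots by \emph{chords}. The left end of each chord is negative, and the chords connect all blocks.
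\end{enumerate}
The type of $D$ is defined by the rule $(*)$, with blocks and slots in place of components and faces.
\end{Def}

Give the length $L_i$ to the slot numbered $i$, and a length $\ell_\gamma>0$ to both ends of each chord $\gamma$. The signed lengths of the slots of a block $I$ define a word by \eqref{eq_word1}, or by \eqref{eq_word2} with $2j+1=d_{\min I}$. We let $\Lambda_D(L)$ be the set of $\ell$ for which all these words are allowed.

This set is open in the affine space where the signed sum over each block with one vertex is zero. We normalize $d\sigma$ by the integer tangent vectors $(\ell_\gamma)$ whose signed sum over each block with two vertices is even. In dimension zero, a point has mass one.

\paragraph{Proof of Theorem \ref{thm_volume}:}
Integrating over the twists in Theorem \ref{thm_FN} gives
\[
d_1\cdots d_s\,V^\epsilon_\db(L)=\sum_{\Pi\text{ of type }\epsilon}\ \int_{\Lambda_\Pi(L)}\prod_\gamma\ell_\gamma\ d\sigma .
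\]
A pattern determines a diagram $D$ of the same type, whose blocks are its components and whose slots are its faces. By Proposition \ref{prop_words}, $\Lambda_\Pi(L)$ is an open subset of $\Lambda_D(L)$. The two measures agree, because a tangent vector is integral on the edges if and only if it is integral on the $\ell_\gamma$ and on the entries $b$.

By the same proposition, a point of $\Lambda_D(L)$ determines all components as rooted metric graphs. To obtain a pattern, it remains to choose a corner at the larger vertex of each block with two vertices. Rooted connected graphs have no automorphisms, so the polytopes $\Lambda_\Pi(L)$ cover $\Lambda_D(L)$ exactly $d_1\cdots d_s/\prod_Id_{\min I}$ times. The formula follows. \qed

\subsection{Examples}

\paragraph{Values on walls:}
Take $\db=(1,5)$ and $n=3$, so that $g=0$. There is one block and no chord. The word $(a_0,-b,a_1,a_2,-b)$ is allowed if and only if
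\[
a_2<0,\qquad a_1+a_2<0<a_0+a_1+a_2 .
\]
The volume is the number of ways to order and sign $L_1,L_2,L_3$ so that these inequalities hold. It is $3$ for generic $L$, it is $2$ at a generic point of a wall $L_i=L_j$, and it is $1$ at a generic point of a wall $L_i=L_j+L_k$. These are the values found by listing the graphs in \cite[\S1.2]{DGY}.

\paragraph{A stratum of genus two:}
Take $\db=(5,5)$, $n=1$ and $L=2$. There is one block, with two chords of lengths $x$ and $y$. Six diagrams contribute, and (W2) and (W3) only remove null sets.
\[
\begin{array}{c|c|c}
(a_0,\dots,a_4)&\text{domain}&\int xy\,dx\,dy\\\hline
a_1,\dots,a_4<0\quad(\text{three diagrams})&x+y<1&1/24\text{ each}\\
(2,-x,x,-y,-y)&x<2,\ y<1&1\\
(2,-x,-y,x,-y)&x<y<1&1/8\\
(2,-x,-y,y,-x)&y<x<1&1/8
\end{array}
\]
Theorem \ref{thm_volume} gives the volume $\frac15\cdot\frac{11}8=\frac{11}{40}$. For comparison, $165$ of the $945$ pairings of the half-edges of two rooted vertices of degree five give one face. Each of them contributes a simplex of volume $1/24$, and $\frac{165}{24\cdot25}=\frac{11}{40}$.

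\end{document}
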